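\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\qs}{q_\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Regular Invariant Dilaton and the Automorphic Expansion of the $N=2$ Prepotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vector multiplet moduli space of $N=2$ string vacua with a $T$-duality group in $O(2,n)$. For every $n$ we construct covariant coordinates and a non-perturbative dilaton that is invariant up to the constant shifts already present at one loop. They are built from the periods and the Yukawa coupling, contain no undetermined function, and are holomorphic near weak coupling away from the enhanced symmetry loci. They give an invertible transformation of the instanton coefficients by differential polynomials, under which $T$-duality is equivalent to automorphy of weight $-2$ at every instanton number. The earlier transformation of Berglund, Henningson and Wyllard is shown to be neither polynomial nor, for even $n$, invertible. For odd $n$ we also find a closed formula as a sum over trees, and for $n=1$ this proves a conjecture of Henningson and Moore. In the $STU$ model we show that $T$-duality, the field theory limits and the $S\leftrightarrow T$ symmetry fix all instanton corrections, and we compute the two-instanton term in closed form.
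\end{abstract}

\section{Introduction}

String vacua with $N=2$ supersymmetry in four dimensions have non-trivial quantum corrections that can nevertheless often be found exactly. The standard examples are the heterotic string on $K3\times T^2$ and its dual, the type IIA string on a $K3$-fibered Calabi-Yau threefold \cite{KV}. Their prepotential depends on the dilaton $S$ and on $n$ further moduli $T^i$. It receives a one-loop correction $f_0(T)$ and instanton corrections $e^{2\pi ikS}f_k(T)$. On the type IIA side, $f_k$ counts rational curves of degree $k$ over the base. The $T$-duality group mixes $S$ with the $T^i$, so the $f_k$ obey non-linear transformation laws that become more complicated with each $k$.

At one loop this difficulty is removed by an invariant dilaton \cite{dWKLL}, and the automorphic properties of $f_0$ are well understood \cite{AFGNT,HaM}. For a model with $n=1$, Henningson and Moore \cite{HeM} found by computer a transformation of the $f_k$ that appeared to produce modular forms. They checked this up to $k=7$ and conjectured it in general. Berglund, Henningson and Wyllard \cite{BHW} then proposed a non-perturbative dilaton and covariant coordinates for any $n$. Their explicit dilaton is singular where the second $S$-derivative of the prepotential vanishes. This locus reaches weak coupling at the zeros of $f_1$, where the physics is regular. The singularities are to be cancelled by an infinite series of automorphic functions, which is not constructed. The polynomial form of the resulting relations is supported there by a heuristic argument.

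In particular models the dependence on the base can also be obtained recursively from the Picard-Fuchs equations \cite{LY}. More recent work gives a detailed theory for torus fibrations \cite{HKK,PS}. For $K3$ fibrations, modularity at non-zero base degree is discussed as an expectation in \cite{OP}, and the results of \cite{OW} concern base degree zero. We know of no later general solution of the problem posed in \cite{BHW}, and of no proof of the conjecture of \cite{HeM}.

In this paper we establish the following.
\begin{enumerate}
\item For every $n\geq1$ there is a canonical dilaton $\sigma$, which $T$-duality shifts only by constants, together with canonical covariant coordinates. They are holomorphic near weak coupling wherever the prepotential is, including at the zeros of $f_1$.
\item The $f_k$ are related by invertible differential polynomials to functions $h_k$. Given the one-loop transformation law, the prepotential is $T$-duality invariant if and only if every $h_k$ is automorphic of weight $-2$. This solves the $T$-duality constraints to all orders.
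\item For odd $n$ there is a closed formula for $f_k$ in terms of automorphic forms. For $n=1$ it proves the conjecture of \cite{HeM}.
\item In the $STU$ model, $T$-duality, the field theory limits and the exchange of $S$ and $T$ determine every $f_k$, with no use of a mirror manifold.
\end{enumerate}
As in \cite{BHW,HeM}, the survival of $T$-duality in the exact theory is the physical input. Our statements concern a neighbourhood of weak coupling with the enhanced symmetry divisors removed. We make no claim about the continuation of $\sigma$ to strong coupling.

Section two fixes the setting, and section three provides two tools. The dilaton and the coordinates are constructed in section four. In section five we derive the automorphic expansion and compare it with that of \cite{BHW}. Section six treats odd $n$. The applications to $n=1$ and $n=2$ are in the appendix.

\section{Review of special geometry with $S$- and $T$-duality}

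Let $X^I$, $I=0,\ldots,n+1$, be homogeneous special coordinates, with $S=X^1/X^0$ and $T^i=X^i/X^0$ for $i=2,\ldots,n+1$. The prepotential is
\begin{equation}
F=(X^0)^2\big(S\,\eta_{ij}T^iT^j+f\big),\qquad f=\sum_{k\geq0}q^kf_k(T),\qquad q=e^{2\pi iS},\label{F}
\end{equation}
where $\eta_{ij}$ is constant and non-degenerate. The $f_k$ are holomorphic on a covering of the classical domain with the enhanced symmetry divisors removed. The series in $q$ may be convergent or formal. We write
\begin{equation}
\Delta=\eta^{ij}\pa_i\pa_j,\qquad \sigma_0=\frac{\Delta f_0}{2(n+2)},\qquad \Xi=e^{-2\pi i\sigma_0}.
\end{equation}

We use the period vector $\Pi=(x,p)$ with
\begin{equation}
x^I=(X^0,F_1,X^i),\qquad p_I=(F_0,-X^1,F_i),\qquad F_I=\pa F/\pa X^I .
\end{equation}
Capital indices are raised and lowered with the form $x\cdot x=-x^0x^1+\eta_{ij}x^ix^j$. Put $u=-x\cdot x$ and $v=u/(x^0)^2$, so that $(x^0,T,v)$ are coordinates on $x$-space. On the moduli space
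\begin{equation}
u=(X^0)^2\pa_Sf ,\label{u}
\end{equation}
so $x$ is null at $q=0$. We write null vectors as $Y=y\,(1,\eta_{ij}t^it^j,t^i)$. A function of degree $d$ on the null cone is identified with its value at $y=1$, and the $f_k$ are given degree two.

The symplectic form is $\langle\Pi,\Pi'\rangle=p\cdot x'-x\cdot p'$. The Yukawa coupling \cite{Str} is the symmetric tensor
\begin{equation}
C_{abc}=\langle\pa_a\pa_b\Pi,\pa_c\Pi\rangle .\label{Yuk}
\end{equation}
It is invariant under symplectic transformations. In the coordinates $(S,T)$ it equals $(X^0)^2\pa_a\pa_b\pa_c(S\eta_{ij}T^iT^j+f)$.

We consider the symplectic transformations $g=(R,\Lambda)$,
\begin{equation}
x\to Rx,\qquad p\to R(p+\Lambda x),\label{g}
\end{equation}
with $R$ orthogonal and $\Lambda$ symmetric, and we allow both to be complex. To $g$ we associate
\begin{equation}
\lambda=\tfrac12\,x\cdot\Lambda x,\qquad b=\frac{\tr\Lambda}{2(n+2)},\qquad\chi(g)=e^{-2\pi ib},\qquad\lambda^\circ=\lambda+bu .
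\end{equation}
Thus $\lambda^\circ$ is the traceless part of $\lambda$. We will see that $g$ turns the periods of $f$ into those of another series $gf$ of the form (\ref{F}).

The $S$-duality shift $S\to S+1$ has $R=1$ and $\Lambda=2$. $T$-duality is the statement that $gf=f$ for all $g$ in a monodromy group $G$, whose matrices $R$ and $\Lambda$ are integral in a lattice basis. The character $\chi$ therefore has finite order on $G$. An automorphic form of weight $w$ and character $\chi^k$ is a function $h$ of degree $-w$ with
\begin{equation}
h(RY)=\chi(g)^kh(Y)\qquad\text{for all }g\in G,
\end{equation}
where $h$ is continued along the path that defines $g$. It may be singular on the removed divisors.

\section{Generating functions and harmonic extensions}

\subsection{Generating functions}

It is useful to describe the periods by a function with one auxiliary variable $\sigma$, as is customary for Lagrangian submanifolds \cite{Hor}. Let $\qs=e^{2\pi i\sigma}$ and
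\begin{equation}
W=\Phi(\sigma,x)-\sigma u,\qquad \Phi=(x^0)^2\phi,\qquad \phi=\sum_{j,m\geq0}\phi_{j,m}(T)\,\qs^{\,j}v^m .\label{W}
\end{equation}
Consider the equations
\begin{equation}
\pa_\sigma W=0,\qquad p_I=\pa W/\pa x^I .\label{gen}
\end{equation}
The first reads $v=\pa_\sigma\phi$ and determines $v=O(\qs)$. Define
\begin{equation}
S=\sigma-\pa_v\phi,\qquad f=\phi+(S-\sigma)v .\label{crit}
\end{equation}
Since $q/\qs$ is an invertible series, $f$ is a power series in $q$. It is the stationary value of $\phi+(S-\sigma)v$ with respect to $\sigma$ and $v$. Hence $\pa_Sf=v$ and $\pa_if=\pa_i\phi$. Differentiating $W$ now gives
\[
p_1=-x^0S,\qquad p_i=x^0(\pa_if+2S\eta_{ij}T^j),\qquad x\cdot p=2(x^0)^2(f-Sv).
\]
Together with $v=\pa_Sf$, these are exactly the periods of (\ref{F}). We say that $\Phi$ generates $f$. In particular, $\phi=f(\sigma,T)$ generates $f$.

To evaluate (\ref{crit}), put $\sigma=S+\phi_{0,1}+\delta$. The function to be extremized is then $\phi_{0,0}-\delta v$ plus the terms of $\phi$ with $(j,m)\neq(0,0),(0,1)$. Its stationary value is the usual sum of tree diagrams, in which each edge joins a $\pa_v$ to a $\pa_\delta$. Thus $f_0=\phi_{0,0}$ and, for $k\geq1$,
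\begin{equation}
f_k=e^{2\pi ik\phi_{0,1}}\sum_{\Gamma}\frac1{|{\rm Aut}\,\Gamma|}\prod_{a\in\Gamma}(2\pi ij_a)^{l_a}\,m_a!\,\phi_{j_a,m_a}.\label{tree}
\end{equation}
Here $\Gamma$ runs over trees with oriented edges. The vertex $a$ has $l_a$ incoming edges, $m_a$ outgoing edges and a label $j_a\geq0$, with $\sum j_a=k$. A vertex with $j_a=0$ must have $l_a=0$ and $m_a\geq2$, and $0^0=1$. Counting edges shows that there are at most $k-1$ such vertices, so the sum is finite.

The advantage of (\ref{gen}) is that $g$ acts simply. Since $u$ is invariant, the transformed periods are generated by the function $\Phi'$ with
\begin{equation}
\Phi'(\sigma+b,Rx)=\Phi(\sigma,x)+\lambda^\circ(x).\label{gPhi}
\end{equation}
Wherever $(Rx)^0\neq0$, this is again of the form (\ref{W}). So $gf$ exists, and its coordinates $S',T'$ are such that $S'-S$ and $T'$ are power series in $q$. On the null cone,
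\begin{equation}
(gf)_0(RY)=f_0(Y)+\lambda(Y).\label{oneloop}
\end{equation}

\subsection{Harmonic extensions}

The invariant wave operator on $x$-space is $\Box=\pa_I\pa^I$. Euler's relation gives
\begin{equation}
\Box\big[(x^0)^dv^ma(T)\big]=(x^0)^{d-2}\big[v^m\Delta a-2m(n+2d-2m)v^{m-1}a\big].
\end{equation}
A function $a$ of degree $d$ on the null cone therefore has the extension
\begin{equation}
Ea=(x^0)^d\sum_{m\geq0}\frac{v^m\Delta^ma}{\prod_{j=1}^m2j(n+2d-2j)} .\label{E}
\end{equation}
Suppose that the denominators are non-zero up to order $m$. Then the sum up to that order is the only extension modulo $u^{m+1}$ with $\Box Ea=O(u^m)$. It consequently commutes with orthogonal transformations modulo $u^{m+1}$. This is the flat case of the construction in \cite{GJMS}. For $d=2$ the coefficients are
\begin{equation}
c_m=\prod_{j=1}^m\frac1{2j(n+4-2j)},\qquad c_1=\frac1{2(n+2)},\qquad c_2=\frac1{8n(n+2)} .\label{c}
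\end{equation}

Two consequences hold for every $n\geq1$. First, let $\Phi_0$ be $Ef_0$ through order $u^2$, and let $M_{IJ}(Y)=\pa_I\pa_J\Phi_0(Y)$. Since $\lambda^\circ$ is harmonic, (\ref{oneloop}) shows that the matrix belonging to $gf$ is
\begin{equation}
M'(RY)=R\,(M(Y)+\Lambda-2b)\,R^{-1}.\label{M}
\end{equation}
We also have $\Phi_0=(x^0)^2f_0+\sigma_0u+O(u^2)$, and on the cone its gradient is $Mx$. Hence
\begin{equation}
p=Mx+2(S+\sigma_0)x\qquad\text{at }q=0 .\label{p0}
\end{equation}

Second, a vector $P^I$ of degree one on the cone has a covariant divergence, namely $\pa_I(EP^I)$ restricted to the cone:
\begin{equation}
\dv P=P^0-t^i\pa_iP^0+\pa_iP^i-\frac1nY_I\Delta P^I .\label{div}
\end{equation}
This is a contraction of Thomas's operator \cite{BEG}. It involves at most two derivatives. For any function $s(t)$, substitution gives
\begin{equation}
\dv(sY)=(n+2)s .\label{divs}
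\end{equation}

\section{A regular dilaton and covariant coordinates}

We will prove the following statement.

\medskip\noindent{\it
To every prepotential (\ref{F}) there are associated a function $\sigma$ and a null vector $Y$,
\begin{equation}
\sigma=S+\sigma_0(T)+O(q),\qquad Y=x+O(q),\label{lead}
\end{equation}
such that every transformation (\ref{g}) acts by
\begin{equation}
\sigma\to\sigma+b,\qquad Y\to RY .\label{cov}
\end{equation}
The coefficients of the power series $\sigma-S$ and $Y/X^0$ in $q$ are polynomials in $T$, the $f_k$ and their derivatives. If $f$ is holomorphic in $(q,T)$ near a point with $q=0$, then $(e^{2\pi i\sigma},t)$ are holomorphic coordinates near that point.}
\medskip

The strategy is to let the Yukawa coupling select a dilaton direction and a complement to it. The first defines $t$. The second allows us to take the divergence of the periods, which defines $\sigma$.

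\subsection{The splitting of the tangent space}

We look for a line $\ell$ spanned by $\xi=\pa_S+\epsilon^i\pa_i$, with $\epsilon=O(q)$, and a hyperplane $H$ spanned by $e_i=\pa_i-a_i\pa_S$. Both $\epsilon^i$ and $a_i$ are to be power series in $q$. We require
\begin{equation}
C(\xi,\xi,e_i)=0,\qquad \kappa^{jk}C(e_i,e_j,e_k)=0,\label{split}
\end{equation}
where $\kappa^{jk}$ is the inverse of $\kappa_{jk}=\frac12C(\xi,e_j,e_k)$. The second equation is an apolarity condition, of the kind familiar from affine differential geometry. Both depend only on $\ell$, $H$ and $C$ up to scale.

At $q=0$ and $X^0=1$, the non-zero components of $C$ are $C_{Sij}=2\eta_{ij}$ and $C_{ijk}=\pa_i\pa_j\pa_kf_0$. For $\epsilon=0$ the first equation then holds for all $a_i$, and the second becomes
\[
\pa_i\Delta f_0-2(n+2)a_i=0 .
\]
So $a_i=\pa_i\sigma_0$ at $q=0$. The linearization of the first equation there is $4\eta_{ij}\epsilon^j$. The Jacobian with respect to $(\epsilon,a)$ is thus block triangular, with the constant diagonal blocks $4\eta$ and $-2(n+2)$.

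It follows that (\ref{split}) has a unique solution, and that its coefficients are polynomials in the derivatives of the $f_k$. By the implicit function theorem, the solution is holomorphic when $f$ is. A transformation $g$ preserves $C$, and it preserves $\pa_S$ modulo $q$. By uniqueness it preserves $\ell$ and $H$.

The integral curves of $\ell$ obey
\begin{equation}
\frac{dT^i}{dq}=\frac{\epsilon^i}{2\pi iq},
\end{equation}
whose right hand side is regular. We define $t^i=T^i+O(q)$ as the point at which the curve through $(q,T)$ reaches $q=0$. Since $g$ maps these curves to each other, $t$ transforms by the classical action of $R$ on null lines.

From now on we use the coordinates $(S,t)$. Then $\ell$ is spanned by $\pa_S$, and $H$ by
\begin{equation}
\nabla_i=\frac{\pa}{\pa t^i}-A_i\pa_S,\qquad A_i=\pa_i\sigma_0+O(q).
\end{equation}

\subsection{The normalization of the periods}

Fix a point of the moduli space, a non-zero vector $\xi=\mu\pa_S$ in $\ell$, and a null vector $Y$ over $t$. There are two metrics on $H$. One is $\frac12C(\xi,\nabla_i,\nabla_j)$, which we write as $\mu(X^0)^2\gamma_{ij}$ with $\gamma_{ij}=\eta_{ij}+O(q)$. The other is $\pa_iY\cdot\pa_jY=y^2\eta_{ij}$. We fix the scale of $\Pi$ by requiring that they have the same determinant, on the branch where they coincide at $q=0$:
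\begin{equation}
X^0=y\,\mu^{-1/2}\left(\frac{\det\gamma}{\det\eta}\right)^{-1/2n}.\label{norm}
\end{equation}
This requirement does not refer to a basis, so it is covariant. It determines $\Pi$ up to a sign.

Now take a point over $t_*$, with a vector $\xi$. The flows of the $\nabla_i$ map integral curves of $\ell$ to integral curves of $\ell$. We may therefore transport both the point and $\xi$ along the straight rays leaving $t_*$. With (\ref{norm}), this produces a function $\Pi(Y)$ of degree one on the null cone near $t_*$. We call it the slice through the given point. A different initial $\xi$ multiplies it by a constant.

Straight rays are not preserved by $R$, but the slice is covariant to second order at $t_*$. To see this, lift the $\nabla_i$ to the space of pairs (point, $\xi$). Along the transported family, any function on this space has first derivatives $\nabla_i$ and second derivatives $\frac12(\nabla_i\nabla_j+\nabla_j\nabla_i)$ at $t_*$. Under a change of coordinates $t\to t'$ we have $\nabla_i=(\pa t'^j/\pa t^i)\nabla'_j$. These derivatives therefore obey the ordinary chain rule, and the two systems of rays give the same expansion to second order.

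\subsection{The dilaton}

We define
\begin{equation}
\boxed{\ \sigma=\frac{\dv(p-Mx)}{2\dv x}\ }\label{sigma}
\end{equation}
where $M=M(Y)$ and the divergences are computed on the slice at $t_*$. Explicitly, one normalizes $\Pi$ by (\ref{norm}) with $y=\mu=1$, and one replaces $\pa_i$ in (\ref{div}) by
\begin{equation}
\frac{\pa}{\pa t^i}-A_i\pa_S+\frac12(\pa_SA_i).\label{D}
\end{equation}
The last term arises because transport along $\nabla_i$ changes $\mu$ at the rate $-\mu\,\pa_SA_i$. In this form the definition also applies to formal series.

Both $x$ and $p-2Sx$ are power series in $q$, so $\sigma-S$ is one as well. By (\ref{divs}) the denominator of (\ref{sigma}) is $2(n+2)+O(q)$, so no poles appear. Equations (\ref{p0}) and (\ref{divs}) give $\sigma=S+\sigma_0+O(q)$. By (\ref{g}) and (\ref{M}),
\begin{equation}
p-Mx\to R\,(p-Mx+2bx).
\end{equation}
The divergence is covariant and involves the slice only to second order. Hence $\sigma\to\sigma+b$.

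It remains to fix the scale $y$ for a given period vector. We choose $\xi$ such that $\xi\sigma=1$ and solve (\ref{norm}) for $y=X^0(1+O(q))$. This condition is covariant, so $Y\to RY$.

Each step preserves holomorphy. At each order in $q$, each step uses only differentiation, multiplication and division by non-zero constants. Finally, the map $(q,T)\mapsto(\qs,t)$ has Jacobian $\Xi^{-1}\neq0$ at $q=0$. This proves the statement.

\medskip
A finite power of $\qs$ is strictly invariant under $G$. The shifts can also be removed as in perturbation theory. There one has a function $L_0$ that changes by $-\tr\Lambda$ under the $T$-duality generators \cite{dWKLL}. By (\ref{cov}),
\begin{equation}
S^{\rm inv}=\sigma+\frac{L_0(t)}{2(n+2)}
\end{equation}
is then invariant in the exact theory. The one-loop function is all that is needed, and the higher automorphic functions $\Psi_k$ of \cite{BHW} do not occur.

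\section{The automorphic expansion of the prepotential}

Following \cite{BHW}, we expand the invariant $u$ in the new coordinates:
\begin{equation}
u=2\pi i\sum_{k\geq1}k\,\qs^{\,k}\,h_k(Y).\label{h}
\end{equation}
The $h_k$ have degree two, and the series converges for small $\qs$ when (\ref{F}) converges. We will show the following.

\medskip\noindent{\it
For every $n\geq1$ and $k\geq1$,
\begin{equation}
h_k=\Xi^k(f_k+{\cal P}_k).\label{poly}
\end{equation}
Here ${\cal P}_k$ is a polynomial with constant coefficients in $f_1,\ldots,f_{k-1}$, their derivatives, and the derivatives of $f_0$ of order at least three. A monomial with $r$ factors has instanton number $k$ and contains $2r-2$ derivatives. The prepotential is invariant under $G$ if and only if $f_0(RY)=f_0(Y)+\lambda(Y)$ for all $g\in G$ and each $h_k$ is automorphic of weight $-2$ and character $\chi^k$. Given such an $f_0$, every sequence of such forms arises from exactly one invariant formal series $f$.}

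\subsection{Derivation}

Since $u$ is invariant, (\ref{cov}) shows that the coefficients belonging to $gf$ are
\begin{equation}
h'_k(RY)=\chi(g)^kh_k(Y).\label{hcov}
\end{equation}
This holds for every $f$ and every complex $g$.

We have $\qs=\Xi^{-1}q\,(1+O(q))$. Inverting the change of coordinates and inserting it in (\ref{u}), we find that $\Xi^{-k}h_k$ is a polynomial in $t$ and the derivatives of the $f_j$. It has instanton number $k$, because $f_j$ always comes with $q^j$. Since $u=O(q)$, corrections to the coordinates of order $q^k$ do not affect $h_k$. So $f_k$ enters only through the term displayed in (\ref{poly}).

The derivatives of the $f_j$ at a point are arbitrary, so three special cases of (\ref{hcov}) restrict the polynomial.
\begin{enumerate}
\item Translations of $T$ show that it does not depend explicitly on $t$.
\item Transformations with $R=1$ and $\lambda$ independent of $x^1$ add an arbitrary quadratic polynomial to $f_0$. They multiply both $h_k$ and $\Xi^k$ by $\chi^k$. So derivatives of $f_0$ of order below three are absent.
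\item The map $(x^0,x^1,x^i)\to(x^0/s,sx^1,x^i)$ replaces $f_j(T)$ by $s^2f_j(T/s)$, and acts in the same way on $h_k$. So a monomial with $r$ factors and $m$ derivatives has $2r-m=2$.
\end{enumerate}

The relations (\ref{poly}) are triangular. For fixed $f_0$, they are therefore a bijection between the sequences $(f_k)$ and $(h_k)$. Thus $gf=f$ holds exactly when $gf$ and $f$ have the same $f_0$ and the same $h_k$. By (\ref{oneloop}) and (\ref{hcov}), this is the remaining assertion.

\subsection{The first two forms}

Clearly $h_1=\Xi f_1$, in agreement with \cite{BHW,HeM}. For $h_2$ we need the coordinates to first order. Let $\Phi_1$ be $Eh_1$ through order $u^2$. By (\ref{tree}), the function $\Phi=\Phi_0+\qs\Phi_1+\qs^2(x^0)^2K$ generates $f$ through two instantons if
\begin{equation}
K=\Xi^2f_2-2\pi i\,c_1h_1\Delta h_1+4\pi^2c_2h_1^2\Delta^2f_0 .
\end{equation}
Let $w$ be the gradient of $\Phi_1$ on the cone. At $y=1$ it satisfies
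\[
Y\cdot w=2h_1,\qquad \dv w=0,\qquad w\cdot w=\eta^{ij}\pa_ih_1\pa_jh_1-\frac4{n+2}h_1\Delta h_1 ,
\]
where the second relation follows from $\Box\Phi_1=O(u^2)$. Modulo $\qs^2$, the solutions of (\ref{gen}) are parameterized by $\sigma$ and a null vector $Y$:
\begin{equation}
x=Y-\frac{\pi i}2\qs w,\qquad p=(M+2\sigma)x+\qs w .\label{first}
\end{equation}

To this order, these are the coordinates of section four. Indeed, inserting (\ref{first}) in (\ref{Yuk}) and using $(\pa_iM)Y=0$ gives
\[
C_{\sigma\sigma i}=0,\qquad C_{\sigma ij}=2\eta_{ij}+\pi^2\qs\,\Phi_0'''(w,\pa_iY,\pa_jY).
\]
The last term is traceless, since $\Phi_0'''$ is traceless on the cone and vanishes when contracted with $Y$. As $H=\ker d\sigma$ modulo $\qs$, it follows that $\pa_\sigma$ spans $\ell$ and that (\ref{norm}) holds. On a slice, $\sigma$ is constant up to $O(\qs)$. So (\ref{sigma}) follows from (\ref{divs}) and $\dv w=0$.

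Expanding $u=\pa_\sigma\Phi$ with the help of (\ref{first}) now gives $h_2=K-\frac{\pi i}4w\cdot w$, that is,
\begin{equation}
h_2=\Xi^2f_2-\frac{\pi i}4\,\eta^{ij}\pa_ih_1\pa_jh_1+\frac{\pi^2}{2n(n+2)}\,h_1^2\,\Delta^2f_0 .\label{h2}
\end{equation}

\subsection{Comparison with the earlier construction}

The dilaton of \cite{BHW} is $\tilde S=\pa^Ip_I/2(n+2)$, where $p$ is regarded as a function of all the $x^I$. An undetermined function is added to it, and it is stated there that this function may be set to zero when constructing the forms. We do so, and call the resulting coefficients $\tilde h_k$.

As universal expressions in the $f_k$, these may be tested on $f_0=0$ and constant $f_k$. The formulas of \cite{BHW} then reduce to
\[
Y^0=X^0,\qquad \tilde S=S-\alpha\,\frac{\pa_Sf}{\pa_S^2f},\qquad \alpha=\frac2{n+2}.
\]
Put $z=\sum_kkf_kq^k$ and write $\log q=\log z+\sum_{m\geq0}s_mz^m$. Then
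\begin{equation}
2\pi i\tilde S=\log z-\alpha+\sum_{m\geq0}(1-m\alpha)s_mz^m,\qquad z=\sum_kk\,\tilde h_k\,e^{2\pi ik\tilde S}.\label{old}
\end{equation}
With $s_1=-2f_2/f_1^2$ and $s_2=6f_2^2/f_1^4-3f_3/f_1^3$, we obtain
\begin{equation}
e^{-2\alpha}\tilde h_2=\frac n{n+2}f_2,\qquad e^{-3\alpha}\tilde h_3=\frac{n-2}{n+2}f_3+\frac8{(n+2)^2}\frac{f_2^2}{f_1}.
\end{equation}
The first formula agrees with \cite{BHW}. The second shows that the polynomial structure expected there fails at three instantons. Moreover, for even $n$ the coefficient $s_{n/2+1}$ drops out of (\ref{old}), so different series $f$ have the same $\tilde h_k$. Neither problem occurs in (\ref{poly}).

\section{A closed formula for odd $n$}

For odd $n$ all the $c_m$ in (\ref{c}) are finite, so the whole generating function can be taken to be harmonic:
\begin{equation}
\Phi=E\hat h,\qquad \hat h=\sum_{k\geq0}\qs^{\,k}\hat h_k,\qquad \hat h_0=f_0 .\label{harm}
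\end{equation}
Then $\phi_{j,m}=c_m\Delta^m\hat h_j$, and (\ref{tree}) becomes
\begin{equation}
f_k=\Xi^{-k}\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\prod_{a\in\Gamma}(2\pi ij_a)^{l_a}\,m_a!\,c_{m_a}\Delta^{m_a}\hat h_{j_a}.\label{closed}
\end{equation}
The tree with one vertex contributes $\hat h_k$, and all other trees have labels $j_a<k$. So every $f$ is generated by exactly one harmonic formal series $\Phi$.

Since $\lambda^\circ$ is harmonic, the function $\Phi'$ in (\ref{gPhi}) is harmonic whenever $\Phi$ is. It is therefore the harmonic generating function of $gf$. Restricting (\ref{gPhi}) to the cone gives $\hat h'_k(RY)=\chi(g)^k\hat h_k(Y)$ for $k\geq1$. As in section five, we conclude:

\medskip\noindent{\it
For odd $n$, and for $f_0$ obeying the one-loop transformation law, the $T$-duality invariant prepotentials are exactly those given by (\ref{closed}), with $\hat h_k$ an arbitrary automorphic form of weight $-2$ and character $\chi^k$ for each $k\geq1$.}
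\medskip

The $\hat h_k$ are a second system of forms, with $\hat h_1=h_1$ and $\hat h_2=K$. We use (\ref{harm}) only as a formal series.

\appendix
\section{The cases $n=1$ and $n=2$}

\subsection{$n=1$}

Henningson and Moore \cite{HeM} consider the degree 12 hypersurface in $\mathbb P^4_{1,1,2,2,6}$, for which $F=(X^0)^2(ST^2+f)$. They introduce a series $\hat h=\sum_k\qs^{\,k}\hat h_k(T)$, in which $\qs$ is at first independent of $S$. They set $g_{(0)}=\pa_Sf$ and
\begin{equation}
g_{(m+1)}=\sum_{r\geq0}\frac{B_m^r}{r!\,(mr+1)}\,\pa_S^r\big(g_{(m)}\big)^{mr+1},\qquad B_m=\frac{(-1)^m(2m-1)}{6\,(2m)!}\,\pa_T^{2m+2}\hat h .\label{HM1}
\end{equation}
The $\hat h_k$ are then defined recursively by
\begin{equation}
\hat h=\Big(f_0+\pa_S^{-1}g_{(\infty)}\Big)\Big|_{q=\qs},\label{HM2}
\end{equation}
where $g_{(\infty)}=\lim g_{(m)}$ and the primitive is taken term by term in $q$. Their conjecture is that, for all $k\geq1$,
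\begin{equation}
\hat h_k(T+1)=e^{2\pi ik/3}\hat h_k(T),\qquad \hat h_k(-1/T)=e^{2\pi ik/3}T^{-4}\hat h_k(T).\label{HM3}
\end{equation}
Since (\ref{HM2}) has only one solution, we can identify their series with (\ref{harm}) by showing that the latter solves it.

Let $N(v)=\sum_{m\geq1}c_mv^m\pa_T^{2m}\hat h$, so that $\phi=\hat h+N$. The numerical factor in $B_m$ equals $-(m+1)c_{m+1}$. Indeed, both are $-1/6$ for $m=0$, and both are multiplied by $1/(2m(3-2m))$ in going from $m-1$ to $m$. Hence
\[
\sum_{m\geq0}B_mv^m=-N'(v).
\]
By Lagrange's inversion formula, (\ref{HM1}) says that
\[
g_{(m+1)}(s)=g_{(m)}\big(s+B_m\,g_{(m+1)}(s)^m\big).
\]
By induction on $m$, the limit $v=g_{(\infty)}(s)$ is the solution of
\begin{equation}
v=\pa_Sf(S),\qquad S=s-N'(v).\label{HM4}
\end{equation}
At fixed $\qs$, the function $f(S)+vN'(v)-N(v)$ has $s$-derivative $v$, and it equals $f_0$ at $e^{2\pi is}=0$. It is therefore the primitive in (\ref{HM2}). Setting $s=\sigma$, equation (\ref{HM2}) becomes $f=\phi+(S-\sigma)v$. This and (\ref{HM4}) are the relations (\ref{crit}) and $\pa_Sf=v$, which hold for (\ref{harm}). So the two series agree.

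It remains to find the character. In our notation, the monodromies given in eqs.~(2.6) and (2.9) of \cite{HeM} for $T\to T+1$ and $T\to-1/T$ have
\[
\lambda=2(x^2)^2-\tfrac52(x^0)^2\qquad\text{and}\qquad\lambda=-\tfrac12(x^0+x^1)^2 .
\]
With $\Box=\pa_2^2-4\pa_0\pa_1$, both give $\tr\Lambda=\Box\lambda=4$. Hence $b=2/3$ and $\chi=e^{2\pi i/3}$. Weight $-2$ for the orthogonal group is weight $-4$ for $SL(2,\mathbb Z)$. The result of section six therefore proves (\ref{HM3}) for all $k$.

\subsection{$n=2$}

We take $F=(X^0)^2(STU+f)$, so that $\Delta=4\pa_T\pa_U$. Write $j_T=j(T)$, $j_U=j(U)$, $q_T=e^{2\pi iT}$ and
\[
\varphi(T)=\frac{E_4E_6}{\eta^{24}}=\sum_mc(m)q_T^m=q_T^{-1}-240-141444\,q_T-\cdots .
\]
The $STU$ model is the case $l=0$ of \cite{BHW}. We take the following three standard properties as input.
\begin{enumerate}
\item {\it $T$-duality.} The group is generated by the two modular groups and $T\leftrightarrow U$, and the singular divisor is $j_T=j_U$. Up to a constant \cite{HaM,CCLM},
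\[
f_0=\frac{U^3}3-\frac2{(2\pi i)^3}\sum c(ml)\,{\rm Li}_3\big(e^{2\pi i(mT+lU)}\big),
\]
where the sum is over $m>0$, $l\in\mathbb Z$ and over $m=0$, $l>0$.

\item {\it Field theory limits} \cite{KKLMV}. The gauge group is $SU(2)$ at a generic point of the divisor, $SU(2)^2$ at $j_T=j_U=1728$, and $SU(3)$ at $j_T=j_U=0$. Near each point, use a complex frame (\ref{g}) centered there, in which the positive roots are linear functions $D_\alpha$ normalized like $T-U$. In this frame $f_0-\frac1{2\pi i}\sum D_\alpha^2\log D_\alpha$ is holomorphic. For $k\geq1$, $f_k$ is meromorphic of order at least $2-\beta k$, with $\beta=4,4,6$ respectively. (The order of a quotient is the multiplicity of the numerator minus that of the denominator.)

\item {\it Exchange symmetry} \cite{KLM,CCLM}. For large ${\rm Im}\,T$, the function $f-U^3/3$ is a power series in $q$ and $q_T$ with coefficients periodic in $U$. It is symmetric in $q$ and $q_T$.
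\end{enumerate}

\noindent{\it
These properties determine all the $f_k$. More precisely,
\begin{equation}
h_k=\frac{\varphi(T)\varphi(U)}{(2\pi i)^3}\,\frac{P_k(j_T,j_U)}{(j_T-j_U)^{3k-2}},\label{STU}
\end{equation}
where $P_k$ is a symmetric polynomial of degree at most $3k-3$ in each variable. It vanishes to order at least $2k-2$ at $(0,0)$ and at $(1728,1728)$, and it is fixed by $f_0,\ldots,f_{k-1}$.}
\medskip

We begin with the orders. A derivative lowers the order by at most one, and an $m$-th derivative of $f_0$ has order at least $2-m$ for $m\geq3$. The counting in (\ref{poly}) therefore gives $\Xi^{-k}h_k$ order at least $2-\beta k$. The function $\Xi=\exp(-\pi i\pa_T\pa_Uf_0)$ is a unit times $\prod D_\alpha$. So $h_k$ is meromorphic, of order at least
\begin{equation}
2-3k,\qquad 2-2k,\qquad 2-3k\label{ord}
\end{equation}
at the three kinds of points. By (\ref{hcov}) these orders are the same in every frame. Equation (\ref{poly}) also shows that $h_k$ is a power series in $q_T$.

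The form $h_1$ is non-zero by exchange symmetry. It is single valued near the divisor and periodic in $T$ and $U$. So $\chi$ is trivial on loops around the divisor and on translations, and hence on both modular groups. On $T\leftrightarrow U$ it is a sign.

Every weakly holomorphic modular form of weight $-2$ is $\varphi$ times a polynomial in $j$. Applied in each variable to $(j_T-j_U)^{3k-2}h_k$, this gives (\ref{STU}) with the stated degree. In particular $P_1$ is constant. The sign is thus $-1$, and every $P_k$ is symmetric. At the two special points $\varphi(T)\varphi(U)$ has order two, while $j-1728$ and $j$ have orders two and three. So (\ref{ord}) forces $P_k$ to vanish to order $2k-2$ at both.

Now suppose that $f_0,\ldots,f_{k-1}$ are known. Exchange symmetry gives $f_k$, and hence $h_k$, modulo $q_T^k$. The difference of two candidates for $P_k$ thus has degree at most $2k-3$ in each variable. For $k=1$ it vanishes. For $k\geq2$, pass to the variables $a=j/(j-1728)$ and clear denominators. This moves the two special points to $(0,0)$ and $(\infty,\infty)$. A monomial $a_T^ra_U^s$ in the difference must then satisfy
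\[
r+s\geq2k-2\qquad\text{and}\qquad 2(2k-3)-r-s\geq2k-2 .
\]
These inequalities are incompatible, so the difference vanishes. This proves the statement.

\medskip
We finally carry out the first two steps. From here on, all $f_k$ and $h_k$ are multiplied by $(2\pi i)^3$. We write $\theta=\pa/2\pi i$, use a dot for $\theta_U$, and let $\varphi=\varphi(U)$. Equation (\ref{h2}) reads
\begin{equation}
h_2=\Xi^2f_2-\tfrac12\,\theta_Th_1\,\theta_Uh_1-\tfrac14\,h_1^2\,\theta_T^2\theta_U^2f_0 .\label{h2STU}
\end{equation}
The coefficients of $q_T$ and $q_T^2$ in $f_0$ are $-2\varphi$ and $-2\psi$. Here $\psi=\varphi\,(j_U-504)/8$ is the second Hecke transform of $\varphi$, as its polar part shows. Hence $\log\Xi=q_T\dot\varphi+2q_T^2\dot\psi+\cdots$.

Exchange symmetry gives $P_1=-2$. Up to normalization, this is the form found from curve counting in \cite{BHW}. It has the expansion
\[
h_1=-2\varphi\big(1+(j_U-984)q_T+e\,q_T^2+\cdots\big),\qquad e=j_U^2-1728j_U+393768 .
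\]
The first two coefficients of $f_2$ are the $q_T^2$ coefficients of $f_0$ and of $f_1=h_1/\Xi$. Inserting them in (\ref{h2STU}) gives
\[
h_2=-2\psi+q_T\big[-2e\varphi+4(\varphi\dot\psi-\dot\varphi\psi)+\varphi(2\varphi\ddot\varphi-\dot\varphi^2)\big]+O(q_T^2).
\]
The two brackets are modular, and comparison of leading coefficients gives
\[
4(\varphi\dot\psi-\dot\varphi\psi)=-\tfrac12\varphi\,j_U(j_U-1728),\qquad 2\varphi\ddot\varphi-\dot\varphi^2=j_U^2-1968j_U-331776 .
\]
Therefore
\[
h_2/\varphi=-\tfrac14(j_U-504)+q_T\big(-\tfrac32j_U^2+2352j_U-1119312\big)+O(q_T^2).
\]
This fixes $P_2$ except for the coefficients of $1$, $j_T+j_U$ and $j_Tj_U$. The first two vanish by the condition at $(0,0)$. The point $(1728,1728)$ imposes two conditions on the last one, and both are met by
\begin{align}
P_2=-\tfrac14\big[&\,j_Tj_U(j_T+j_U)^2-504\,(j_T^3+j_U^3)-6408\,j_Tj_U(j_T+j_U)\nonumber\\
&+3981312\,(j_T^2+j_Tj_U+j_U^2)\big],\label{P2}
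\end{align}
for which $P_2(j,j)=-j^2(j-1728)^2$. Equations (\ref{STU}), (\ref{h2STU}) and (\ref{P2}) give $f_2$ in closed form.

As an independent check, let ${\rm Im}\,U\to\infty$ with $Q=e^{2\pi i(T-U)}$ fixed. Then
\[
e^{2\pi iU}f_1\to-\frac2{(1-Q)^2},\qquad e^{4\pi iU}f_2\to-\frac{1+18Q+Q^2}{4(1-Q)^6}.
\]
After the double covers are subtracted, the second series has the coefficients $0,-6,-32,-110,-288,\ldots$. These are the numbers of rational curves of bidegree $(2,m)$ in local $\mathbb P^1\times\mathbb P^1$ \cite{CKYZ}.

\begin{thebibliography}{99}
\bibitem{KV} S.~Kachru and C.~Vafa, ``Exact results for $N=2$ compactifications of heterotic strings'', hep-th/9505105.
\bibitem{dWKLL} B.~de Wit, V.~Kaplunovsky, J.~Louis and D.~L\"ust, ``Perturbative couplings of vector multiplets in $N=2$ heterotic string vacua'', hep-th/9504006.
\bibitem{AFGNT} I.~Antoniadis, S.~Ferrara, E.~Gava, K.~S.~Narain and T.~R.~Taylor, ``Perturbative prepotential and monodromies in $N=2$ heterotic superstring'', hep-th/9504034.
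\bibitem{HaM} J.~A.~Harvey and G.~Moore, ``Algebras, BPS states, and strings'', hep-th/9510182.
\bibitem{HeM} M.~Henningson and G.~Moore, ``Counting curves with modular forms'', hep-th/9602154.
\bibitem{BHW} P.~Berglund, M.~Henningson and N.~Wyllard, ``Special geometry and automorphic forms'', hep-th/9703195.
\bibitem{LY} B.~H.~Lian and S.-T.~Yau, ``Mirror maps, modular relations and hypergeometric series II'', hep-th/9507153.
\bibitem{HKK} M.-x.~Huang, S.~Katz and A.~Klemm, ``Topological string on elliptic CY 3-folds and the ring of Jacobi forms'', arXiv:1501.04891.
\bibitem{PS} B.~Pioline and T.~Schimannek, ``Revisiting the quantum geometry of torus-fibered Calabi-Yau threefolds'', arXiv:2510.23722.
\bibitem{OP} G.~Oberdieck and A.~Pixton, ``Gromov-Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations'', arXiv:1709.01481, appendix B.
\bibitem{OW} G.~Oberdieck and B.~Williams, ``Quasi-modular forms for the orthogonal group and Gromov-Witten theory of Enriques surfaces'', arXiv:2505.09535.
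\bibitem{Str} A.~Strominger, ``Special geometry'', Commun. Math. Phys. {\bf 133} (1990) 163.
\bibitem{Hor} L.~H\"ormander, ``Fourier integral operators I'', Acta Math. {\bf 127} (1971) 79.
\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling, ``Conformally invariant powers of the Laplacian, I: Existence'', J. London Math. Soc. {\bf 46} (1992) 557.
\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, ``Thomas's structure bundle for conformal, projective and related structures'', Rocky Mountain J. Math. {\bf 24} (1994) 1191.
\bibitem{CCLM} G.~L.~Cardoso, G.~Curio, D.~L\"ust and T.~Mohaupt, ``Instanton numbers and exchange symmetries in $N=2$ dual string pairs'', hep-th/9603108.
\bibitem{KKLMV} S.~Kachru, A.~Klemm, W.~Lerche, P.~Mayr and C.~Vafa, ``Nonperturbative results on the point particle limit of $N=2$ heterotic string compactifications'', hep-th/9508155.
\bibitem{KLM} A.~Klemm, W.~Lerche and P.~Mayr, ``K3-fibrations and heterotic-type II string duality'', hep-th/9506112.
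\bibitem{CKYZ} T.-M.~Chiang, A.~Klemm, S.-T.~Yau and E.~Zaslow, ``Local mirror symmetry: calculations and interpretations'', hep-th/9903053.
\end{thebibliography}

\end{document}
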